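\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{claim}{Claim}
\newtheorem{open}{Question}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\Qo}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\led}{\mathrm{led}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\qedclaim}{\hfill$\triangle$\smallskip}

\title{Independence Number of Hasse Diagrams\\ and Subposets of Small Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A poset can be drawn faithfully with $d$ linear extensions as coordinate axes
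exactly if its dimension is at most $d$. We construct posets on $n$ elements in
which every subposet of dimension at most $d$ has $O(d^{3/8}n^{5/8}\log^4 n)$
elements. This improves the bounds $O(n^{2/3})$ for $d=2$ and $O(n^{d/(d+1)})$
for fixed $d$ of Gu\'spiel, Micek and Polak. We derive it from a construction of
Hasse diagrams on $n$ vertices with independence number $O(n^{5/8}\log^3 n)$.
These diagrams have chromatic number $\Omega(n^{3/8}/\log^3 n)$, which improves
the bound $\Omega(n^{1/4})$ of Suk and Tomon.
\end{abstract}

\section{Introduction}\label{intro}

Two linear extensions $L_1,L_2$ of a finite poset $\Po$ place its elements in the
plane, the coordinates of an element being its ranks in $L_1$ and $L_2$. The
dominance order of this drawing contains all comparabilities of $\Po$. An
incomparable pair is shown correctly only if $L_1$ and $L_2$ order it differently.
The largest number of such pairs that can be achieved is the \emph{linear extension
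diameter} $\led(\Po)$ of Felsner and Reuter~\cite{felsner-reuter}. Felsner and
Massow~\cite{felsner-massow} found the optimal drawings of Boolean lattices and of
downset lattices of 2-dimensional posets. They asked whether $\led(\Po)$ is always
at least a fixed fraction of the number $\inc(\Po)$ of incomparable pairs.
Brightwell and Keller~\cite{brightwell-keller} showed that it is not.

The \emph{dimension} of $\Po$ is the least number of linear extensions whose
intersection is $\Po$. So a drawing without errors exists exactly if the dimension
is at most~2. Instead of counting the pairs which a drawing gets right, we ask for
the number of \emph{elements} which can be drawn without any error. Let $f_d(n)$ be
the largest integer such that every poset on $n$ elements has an induced subposet
with $f_d(n)$ elements and dimension at most $d$. The problem of determining its
growth is due to Dorais~\cite{dorais}. Goodwillie observed that Dilworth's Theorem
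gives $f_d(n)\ge\sqrt{dn}$ for $2\le d\le n$, see~\cite{reiniger-yeager}. Reiniger
and Yeager~\cite{reiniger-yeager} proved $f_2(n)=O(n^{0.8295})$. Gu\'spiel, Micek
and Polak~\cite{gmp} used grids to obtain $f_2(n)=O(n^{2/3})$ and, with a theorem
of Klazar and Marcus~\cite{klazar-marcus}, $f_d(n)=O(n^{d/(d+1)})$ for fixed $d$.

We approach this problem through a second one. The \emph{Hasse diagram} of $\Po$ is
the graph of its cover relations. Let $\alpha(n)$ be the smallest independence
number of a Hasse diagram on $n$ vertices. Hasse diagrams have no triangles, so
$\alpha(n)=\Omega(\sqrt{n\log n})$ by~\cite{aks}. That their chromatic number is
unbounded goes back to Erd\H{o}s and Hajnal~\cite{erdos-hajnal}, see
also~\cite{bollobas}. Brightwell and Ne\v{s}et\v{r}il~\cite{brightwell-nesetril}
proved $\alpha(n)=o(n)$. The best published bound we know of is due to Suk and
Tomon~\cite{suk-tomon}, who showed $\alpha(n)=O(n^{3/4})$ and thereby obtained
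chromatic number $\Omega(n^{1/4})$. For recent progress on Hasse diagrams of
2-dimensional posets see~\cite{tomon}.

In Section~\ref{sec_slope} we introduce a simple family of Hasse diagrams and
describe their independent sets. In Section~\ref{sec_grid} we assemble these
diagrams along the rows, the columns and the cells of a grid, and prove
\[
  \alpha(n)=O(n^{5/8}\log^3 n)
  \qquad\text{and}\qquad
  f_d(n)=O(d^{3/8}n^{5/8}\log^4 n),
\]
with absolute constants. In particular, there are Hasse diagrams of chromatic
number $n^{3/8-o(1)}$, and the 3-dimensional grid is not extremal for Dorais'
problem. The lower bounds remain $n^{1/2+o(1)}$, so we do not determine either
exponent.

Several ingredients have precedents. Lines of increasing slope were used
in~\cite{suk-tomon} to certify that a graph is a Hasse diagram. Classifying pairs of
integers by their first differing binary digit is the device of the stepping-up
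lemma~\cite{ehr}. Randomizing a graph which has few independent sets is a method of
Alon and R\"odl~\cite{alon-rodl} and of Mubayi and
Verstra\"ete~\cite{mubayi-verstraete}. Our treatment of rows and columns resembles
the superposition of two blown-up graphs by Hefty, Horn, King and
Pfender~\cite{hhkp}. The proofs below rely on none of these papers.

\section{Slope Graphs}\label{sec_slope}

We write $[a]=\{0,\dots,a-1\}$, and all logarithms have base~2. A \emph{shortcut}
in a directed graph is an arc $x\to y$ for which there is also a directed path from
$x$ to $y$ with at least two arcs. A \emph{diagram} is an acyclic directed graph
without shortcuts. Reachability in a diagram is a partial order whose cover
relations are exactly the arcs. So Hasse diagrams are the underlying graphs of
diagrams. Note that every subgraph of a diagram is a diagram. Independent sets
always refer to the underlying graph.

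Fix an integer $m\ge1$. We call the elements of $[2^m]$ \emph{positions} and
identify them with binary strings of length $m$, most significant digit first. The
\emph{level} $\ell(c,c')\in\{1,\dots,m\}$ of two distinct positions is the index of
the first digit in which they differ.

\begin{definition}\label{def_slope}
Let $H\subset\Z^2$ be finite and non-empty. The \emph{slope graph} $S(H)$ has the
vertex set $[2^m]\times H$. It has an arc $(c,h)\to(c',h')$ if $c<c'$ and $h'-h$ is
a positive multiple of the vector $(1,\ell(c,c'))$.
\end{definition}

For $1\le\ell\le m$ set $\varphi_\ell(x,y)=y-\ell x$. The non-empty level sets of
$\varphi_\ell$ on $H$ are the \emph{$\ell$-lines} of $H$. We order the points of
each $\ell$-line by their first coordinate. A vector $u\in\Z^2$ is \emph{steep} if
$\varphi_\ell(u)>0$ for all $1\le\ell\le m$. A \emph{steep step} leads from a
vertex $(c,h)$ to a vertex $(c,h')$ with the same position such that $h'-h$ is
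steep.

The following lemma shows that slope graphs are diagrams. It also allows steep
steps, which will leave room for further arcs in Section~\ref{sec_grid}.

\begin{lemma}\label{lem_shortcut}
Let $(c,h)\to(c',h')$ be an arc of $S(H)$. Then there is no walk from $(c,h)$ to
$(c',h')$ with at least two steps in which each step is an arc of $S(H)$ or a steep
step.
\end{lemma}

\begin{proof}
Suppose that there is such a walk, and let $\ell=\ell(c,c')$. The position never
decreases along the walk. Hence all its positions lie between $c$ and $c'$ and have
the same first $\ell-1$ digits, and digit $\ell$ changes in exactly one step. This
step is an arc of level $\ell$, so it preserves the value of $\varphi_\ell$.

Every other step is either steep or an arc of some level $\ell'>\ell$. Since
$\varphi_\ell(1,\ell')=\ell'-\ell>0$, it increases $\varphi_\ell$ in both cases.
There is at least one such step, so $\varphi_\ell(h')>\varphi_\ell(h)$. But $h'-h$
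is a multiple of $(1,\ell)$, a contradiction.
\end{proof}

Next we describe the independent sets of $S(H)$. Roughly speaking, the positions
which use many points of $H$ must use nearly disjoint sets of points, and these
sets have a short description. We need this in a weighted form. For
$w:H\to[0,1]$ and $A\subseteq H$ write $w(A)=\sum_{h\in A}w(h)$. A \emph{system} is
a sequence $(A_c)_{c\in[2^m]}$ of subsets of $H$. It \emph{covers} a set $I$ of
vertices of $S(H)$ if $h\in A_c$ for all $(c,h)\in I$.

\begin{lemma}\label{lem_systems}
Suppose that $H$ has at most $\lambda$ $\ell$-lines for each $\ell$. Let
$w:H\to[0,1]$ and $W=w(H)$. Call a set $A\subseteq H$ \emph{heavy} if
$w(A)>m\lambda$, and \emph{light} otherwise. Then there is a family
$\F(H,w,\lambda)$ of at most $|H|^{3W}$ systems with the following properties.
\begin{itemize}
\item[(i)] Every independent set of $S(H)$ is covered by a system of the family.
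\item[(ii)] In each system of the family, the weights of the heavy sets $A_c$ add
up to at most $3W$.
\end{itemize}
\end{lemma}

\begin{proof}
We describe a process which assigns a set $A_\nu\subseteq H$ to every binary
string $\nu$ of length at most $m$. The empty string receives $H$. The strings are
treated by increasing length. Let $\nu$ have length $\ell-1<m$. If $A_\nu$ is light,
set $A_{\nu0}=A_{\nu1}=A_\nu$. If $A_\nu$ is heavy, choose one point on every
$\ell$-line of $H$ as its \emph{marker}, and set
\begin{align*}
 A_{\nu0}&=\{h\in A_\nu : h \text{ lies at or after the marker of its $\ell$-line}\},\\
 A_{\nu1}&=\{h\in A_\nu : h \text{ lies at or before the marker of its $\ell$-line}\}.
\end{align*}
The sets of the strings of length $m$ form a system. Let $\F(H,w,\lambda)$ consist
of the systems which arise from all possible choices of markers.

We first prove (ii). Let $W_j$ be the total weight of the heavy sets $A_\nu$ with
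$\nu$ of length $j$. If $A_\nu$ is light, then so are $A_{\nu0}$ and $A_{\nu1}$. If
$A_\nu$ is heavy, then $A_{\nu0}$ and $A_{\nu1}$ have only markers in common, and
therefore
\[
  w(A_{\nu0})+w(A_{\nu1})\le w(A_\nu)+\lambda\le\Big(1+\frac1m\Big)w(A_\nu).
\]
Hence $W_j\le(1+1/m)^jW\le3W$ for all $j\le m$. The case $j=m$ is (ii).

It also follows that at most $3W/(m\lambda)$ strings of each length receive a heavy
set. So the process chooses at most $m\cdot\lambda\cdot 3W/(m\lambda)=3W$ markers in
total. If strings and lines are treated in a fixed order, then the resulting system
is determined by the sequence of markers, which we may pad to length
$\lfloor 3W\rfloor$. Thus there are at most $|H|^{3W}$ systems.

For (i), let $I$ be independent. Let $I_\nu$ be the set of all $h$ such that
$(c,h)\in I$ for some position $c$ beginning with $\nu$. We choose the markers so
that $I_\nu\subseteq A_\nu$ for all $\nu$. This holds for the empty string, and it
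is inherited by $\nu0$ and $\nu1$ if $A_\nu$ is light. Now let $A_\nu$ be heavy,
where $\nu$ has length $\ell-1$, and let $\Lambda$ be an $\ell$-line. If a point of
$I_{\nu0}\cap\Lambda$ came strictly before a point of $I_{\nu1}\cap\Lambda$, then
$I$ would contain both ends of an arc of level $\ell$. So we can take as the marker
the last point of $I_{\nu1}\cap\Lambda$, or the first point of $\Lambda$ if this set
is empty. With these markers we have $I_{\nu0}\subseteq A_{\nu0}$ and
$I_{\nu1}\subseteq A_{\nu1}$.
\end{proof}

\section{Grids of Slope Graphs}\label{sec_grid}

We now place a slope graph on each row and on each column of a square grid. A
directed path which leaves a row or a column never returns to it. This allows us to
use unrelated coordinates for the rows and for the columns. An independent set
which spreads over many cells is then restricted twice, once by the rows and once
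by the columns. An independent set which concentrates on few cells is restricted by
a third kind of slope graph inside the cells.

In Section~\ref{subsec_ind} we carry this out and bound $\alpha(n)$. In
Section~\ref{subsec_dim} we deduce the bound on $f_d(n)$.

\subsection{Bounding the Independence Number}\label{subsec_ind}

This subsection has three steps. We define a large directed graph and show that it
is a diagram. Then we cover its independent sets by few small sets. Finally we pass
to a random induced subgraph.

Let $s\ge2$ be a power of two and let $m=4\log s$, so that there are $2^m=s^4$
positions. We use a coarse point set $K$ and a fine point set $H$. Let
$K=[s^2]\times[s^2]$. To each $p=(p_1,p_2)\in K$ assign the \emph{block}
\[
  H_p=(sp_1,\,3msp_2)+[s]\times[s],
\]
and let $H$ be the union of the blocks. The blocks are disjoint and have $s^2$
points each, so $|K|=s^4$ and $|H|=s^6$. For $h\in H_p$ we write $\bar h=p$.

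We have $H\subseteq[s^3]\times[3ms^3]$. Looking at the range of $\varphi_\ell$, we
see that for each $\ell$ the set $H$ has at most $4ms^3$ $\ell$-lines, and $K$ has
at most $2ms^2$ $\ell$-lines. The vertical gaps between the blocks serve the
following purpose.

\begin{lemma}\label{lem_steep}
Let $h,h'\in H$ and $\bar h'-\bar h=(a,b)$ with $0\le a\le b$ and $b\ge1$. Then
$h'-h$ is steep.
\end{lemma}

\begin{proof}
Write $h'-h=(x,y)$. Then $x<sa+s\le2sb$ and $y>3msb-s\ge2msb$. Hence
$y-\ell x>2msb-2\ell sb\ge0$ for $1\le\ell\le m$.
\end{proof}

\begin{definition}\label{def_grid}
The directed graph $G_s$ has the vertex set
$\Omega=[s^4]\times[s^4]\times H\times H$. A vertex $(r,c,h,g)$ lies in \emph{row}
$r$, in \emph{column} $c$ and in \emph{cell} $(r,c)$. There are three kinds of arcs.
\begin{itemize}
\item A \emph{row arc} $(r,c,h,g)\to(r,c',h',g')$ is present whenever
$(c,h)\to(c',h')$ is an arc of $S(H)$.
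\item A \emph{column arc} $(r,c,h,g)\to(r',c,h',g')$ is present whenever
$(r,g)\to(r',g')$ is an arc of $S(H)$.
\item A \emph{cell arc} $(r,c,h,g)\to(r,c,h',g')$ is present whenever
$\bar g=(i,j)$ and $\bar g'=(i,j')$ have the same first coordinate and
$(j,\bar h)\to(j',\bar h')$ is an arc of $S(K)$.
\end{itemize}
\end{definition}

Note that row arcs put no condition on $g$ and $g'$, and column arcs put none on
$h$ and $h'$. In the third item, $j,j'\in[s^2]\subseteq[2^m]$ are read as positions.

\begin{lemma}\label{lem_diagram}
The graph $G_s$ is a diagram.
\end{lemma}

\begin{proof}
No arc decreases $r$ or $c$. Row arcs increase $c$, column arcs increase $r$, and
cell arcs increase the second coordinate of $\bar g$. Therefore $G_s$ is acyclic.

Along a cell arc, $\bar h$ changes by a positive multiple of some $(1,\ell)$, and
$\bar g$ changes by $(0,j'-j)$ with $j'>j$. By Lemma~\ref{lem_steep}, both $h'-h$
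and $g'-g$ are steep.

Now suppose that an arc is a shortcut, and consider a directed path with the same
ends and at least two arcs. If the shortcut is a row arc, then the path stays in
one row, so it consists of row arcs and cell arcs. Record the pair $(c,h)$ for each
of its vertices. This turns row arcs into arcs of $S(H)$ and cell arcs into steep
steps, contradicting Lemma~\ref{lem_shortcut}. For a column arc we argue in the
same way with the pairs $(r,g)$. If the shortcut is a cell arc, then the path
consists of cell arcs only. The pairs $(j,\bar h)$ then contradict
Lemma~\ref{lem_shortcut} for $S(K)$.
\end{proof}

The graph $G_s$ has $s^{20}$ vertices. The next proposition is the main step of the
proof.

\begin{proposition}\label{prop_containers}
There is a family $\C$ of at most $2^{18ms^{10}}$ subsets of $\Omega$, each of size
at most $18m^4s^{14}$, such that every independent set of $G_s$ is contained in a
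member of $\C$.
\end{proposition}

\begin{proof}
We construct a set $C\subseteq\Omega$ by making two rounds of choices, and we let
$\C$ be the family of all sets which can result.

In the first round we use Lemma~\ref{lem_systems} for $H$, with all weights equal
to~1 and $\lambda=4ms^3$. So $W=s^6$, and a subset of $H$ is heavy if it has more
than $4m^2s^3$ points. For each row $r$ choose a system $(A_{rc})_c$ from
$\F(H,1,4ms^3)$. For each column $c$ choose a system $(B_{rc})_r$ from the same
family. Summing property (ii) over the $s^4$ rows, and over the $s^4$ columns, we get
\begin{equation}\label{eq_heavy}
  \sum_{(r,c):\,A_{rc}\text{ heavy}}|A_{rc}|\le3s^{10}
  \qquad\text{and}\qquad
  \sum_{(r,c):\,B_{rc}\text{ heavy}}|B_{rc}|\le3s^{10}.
\end{equation}
Call a cell $(r,c)$ \emph{big} if both $A_{rc}$ and $B_{rc}$ are heavy. If it is not
big, set $C_{rc}=A_{rc}\times B_{rc}$.

The second round treats the big cells. For a big cell $(r,c)$ define
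$w_{rc}:K\to[0,1]$ by
\[
  w_{rc}(p)=|A_{rc}\cap H_p|/s^2 .
\]
The total weight is $|A_{rc}|/s^2$. For each $i\in[s^2]$ choose a system
$(D_{(i,j)})_j$ from $\F(K,w_{rc},2ms^2)$. This gives a set $D_q\subseteq K$ for
every $q\in K$, where we suppress the dependence on the cell. Set
\[
  C_{rc}=\{(h,g)\in A_{rc}\times B_{rc} : \bar h\in D_{\bar g}\}.
\]
Finally, let $C$ consist of all $(r,c,h,g)$ with $(h,g)\in C_{rc}$.

Let us check that every independent set $I$ of $G_s$ lies in such a set $C$. Since
$I$ spans no row arc, the pairs $(c,h)$ occurring in its vertices in row $r$ form
an independent set of $S(H)$. Choose $(A_{rc})_c$ to cover this set. In the same
way, choose $(B_{rc})_r$ to cover the pairs $(r,g)$ occurring in column $c$. Now fix
a big cell and $i\in[s^2]$, and consider the vertices of $I$ in this cell for which
$\bar g$ has the form $(i,j)$. Since $I$ spans no cell arc, their pairs $(j,\bar h)$
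form an independent set of $S(K)$. Choose $(D_{(i,j)})_j$ to cover it. Then
$I\subseteq C$.

Next we count the choices. In the first round there are at most $(s^6)^{3s^6}$
choices for each of the $2s^4$ rows and columns, hence at most $s^{36s^{10}}$
altogether. In the second round there are at most $(s^4)^{3|A_{rc}|/s^2}$ choices for
each big cell and each of the $s^2$ values of $i$. This is at most
$s^{12|A_{rc}|}$ per big cell, and by~\eqref{eq_heavy} at most $s^{36s^{10}}$
altogether. Thus $|\C|\le s^{72s^{10}}=2^{18ms^{10}}$.

It remains to bound $|C|$.

\begin{claim}
For a big cell we have $|C_{rc}|\le s^4\,(2m^2|B_{rc}|+3|A_{rc}|)$.
\end{claim}

By the definition of $C_{rc}$ and $w_{rc}$,
\[
  |C_{rc}|=\sum_{q\in K}|B_{rc}\cap H_q|\cdot s^2\,w_{rc}(D_q).
\]
If $D_q$ is light in the sense of the second round, then
$w_{rc}(D_q)\le2m^2s^2$. The corresponding terms contribute at most
$2m^2s^4|B_{rc}|$. In the other terms we use $|B_{rc}\cap H_q|\le s^2$. For each of
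the $s^2$ values of $i$, the heavy sets $D_{(i,j)}$ have total weight at most
$3|A_{rc}|/s^2$, by property (ii). So these terms contribute at most
$s^2\cdot s^2\cdot s^2\cdot3|A_{rc}|/s^2=3s^4|A_{rc}|$. \qedclaim

By the claim and~\eqref{eq_heavy}, the big cells contribute at most
$(6m^2+9)s^{14}$ vertices to $C$. The cells in which exactly one of $A_{rc}$ and
$B_{rc}$ is heavy contribute at most $4m^2s^3\cdot6s^{10}\le12m^2s^{14}$, again
by~\eqref{eq_heavy}. The cells in which both sets are light contribute at most
$s^8(4m^2s^3)^2=16m^4s^{14}$. Since $m\ge4$, we conclude that
\[
  |C|\le(16m^4+18m^2+9)\,s^{14}\le18m^4s^{14}. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm_hasse}
For every $n\ge2$ there is a Hasse diagram on $n$ vertices with independence number
$O(n^{5/8}\log^3n)$. Its chromatic number is $\Omega(n^{3/8}/\log^3n)$.
\end{theorem}

\begin{proof}
Let $s\ge2$ be the smallest power of two with $s^{16}/m^3\ge n$, where
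$m=4\log s$. By minimality, $s^{16}\le2^{16}nm^3$. In particular $m=O(\log n)$.

Let $V$ be a uniformly random $n$-element subset of $\Omega$. By
Lemma~\ref{lem_diagram}, the induced subgraph $G_s[V]$ is a diagram. Set
$t=100ms^{10}$. A fixed $t$-element set lies in $V$ with probability at most
$(n/|\Omega|)^t$, and $n/|\Omega|\le s^{-4}m^{-3}$. So for each member $C$ of the
family $\C$ from Proposition~\ref{prop_containers},
\[
  \Pr\big(|V\cap C|\ge t\big)
  \le\binom{|C|}{t}\Big(\frac{1}{s^4m^3}\Big)^t
  \le\Big(\frac{e\cdot18ms^{10}}{t}\Big)^t<2^{-t}.
\]
Since $|\C|\le2^t$, there is a choice of $V$ which meets every member of $\C$ in
fewer than $t$ vertices. Every independent set of $G_s[V]$ is independent in $G_s$,
and hence lies in a member of $\C$. Therefore the independence number of $G_s[V]$ is
less than
\[
  100ms^{10}=O\big(m\,(nm^3)^{5/8}\big)=O(n^{5/8}\log^3n).
\]
The chromatic number is at least $n$ divided by the independence number.
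\end{proof}

The exponent $5/8$ is exact for this construction. A directed path in $G_s$ visits
fewer than $2s^4$ cells and has at most $s^2$ vertices in each of them. So the poset
of $G_s[V]$ has an antichain with at least $n/(2s^6)=n^{5/8-o(1)}$ elements.

Middendorf and Pfeiffer~\cite{middendorf-pfeiffer} showed that every Hasse diagram
is the disjointness graph of a family of curves in the plane, see
also~\cite{suk-tomon}. Here two curves are adjacent if they have no point in common.
Thus Theorem~\ref{thm_hasse} also improves the corresponding bound
of~\cite{suk-tomon} for curves.

\begin{corollary}
For every $n\ge2$ there are $n$ curves in the plane whose disjointness graph has no
triangle and has chromatic number $\Omega(n^{3/8}/\log^3n)$.
\end{corollary}

\subsection{Bounding Subposets of Small Dimension}\label{subsec_dim}

The arcs of a diagram can be deleted independently of each other. If every large set
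of vertices spans many arcs, then a random deletion leaves too many possibilities
for the order on such a set, compared with the number of posets of small dimension.
To count arcs we use Tur\'an's Theorem in the following form: a graph on $t$
vertices with independence number at most $a$ has at least $t^2/(2a)-t/2$ edges.

\begin{proposition}\label{prop_transfer}
For all $n,d\ge2$ we have $f_d(n)\le6d\,\alpha(\lceil n/d\rceil)\log n$.
\end{proposition}

\begin{proof}
Let $G$ be a diagram on $\lceil n/d\rceil$ vertices with independence number
$a=\alpha(\lceil n/d\rceil)$. Replace each vertex by a class of at most $d$ copies,
so that there are $n$ vertices in total. For each arc $x\to y$ of $G$, draw an arc
from every copy of $x$ to every copy of $y$. Directed paths in the new graph $G'$
project to directed paths of the same length in $G$, so $G'$ is a diagram.

Let $t=\lceil6da\log n\rceil$. If $t>n$ there is nothing to prove. Otherwise
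consider a set $X$ of $t$ vertices of $G'$, and let $e(X)$ be the number of arcs it
spans. Joining any two vertices of $X$ which lie in the same class adds at most
$t(d-1)/2$ edges, and it yields a graph with independence number at most $a$. By
Tur\'an's Theorem,
\[
  e(X)\ge\frac{t^2}{2a}-\frac t2-\frac{t(d-1)}2
  =\frac t2\Big(\frac ta-d\Big)\ge\frac52\,dt\log n .
\]

Keep each arc of $G'$ independently with probability $1/2$, and let $\Po$ be the
reachability order of the resulting diagram. Since $G'$ has no shortcuts, an arc
$x\to y$ of $G'$ has been kept if and only if $x<y$ in $\Po$. Hence the induced
subposet $\Po[X]$ determines the outcome for all $e(X)$ arcs inside $X$. It follows
that $\Po[X]$ equals any given poset on $X$ with probability at most $2^{-e(X)}$.

A poset on $X$ of dimension at most $d$ is the intersection of $d$ linear orders, so
there are at most $(t!)^d\le n^{dt}$ of them. There are at most $n^t$ choices for
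$X$. Thus the probability that $\Po$ has a subposet with $t$ elements and dimension
at most $d$ is at most
\[
  n^t\cdot n^{dt}\cdot n^{-5dt/2}<1 .
\]
So for some outcome there is no such subposet. Since deleting elements does not
increase the dimension, there is no larger one either. Hence
$f_d(n)\le t-1\le6da\log n$.
\end{proof}

\begin{theorem}\label{thm_dim}
There is an absolute constant $c$ such that for all $n,d\ge2$,
\[
  f_d(n)\le c\,d^{3/8}n^{5/8}\log^4n .
\]
\end{theorem}

\begin{proof}
For $d\ge n$ this follows from $f_d(n)\le n$. For $d<n$ we have
$2\le\lceil n/d\rceil\le2n/d$. Theorem~\ref{thm_hasse} then gives
$\alpha(\lceil n/d\rceil)=O((n/d)^{5/8}\log^3n)$, and we apply
Proposition~\ref{prop_transfer}.
\end{proof}

In particular, the exponent of $f_d(n)$ stays at most $5/8$ whenever $d=n^{o(1)}$.
For $d=2$ we can return to the drawings of the introduction and bound the number of
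errors in an optimal drawing of any subposet.

\begin{corollary}
For every $n\ge2$ there are a poset $\Po$ on $n$ elements and a number
$t=O(n^{5/8}\log^4n)$ such that every induced subposet $\Qo$ of $\Po$ satisfies
\[
  \inc(\Qo)-\led(\Qo)\ge\frac{|\Qo|\,(|\Qo|-t)}{2t}.
\]
\end{corollary}

\begin{proof}
Let $t=f_2(n)$, and let $\Po$ be a poset on $n$ elements without a larger subposet
of dimension at most~2. Take linear extensions $L_1,L_2$ of $\Qo$ which order
$\led(\Qo)$ pairs differently. The remaining incomparable pairs form a graph on
$\Qo$ with $\inc(\Qo)-\led(\Qo)$ edges. On an independent set of this graph, the
order of $\Po$ is the intersection of $L_1$ and $L_2$. So the independence number is
at most $t$. Tur\'an's Theorem and Theorem~\ref{thm_dim} complete the proof.
\end{proof}

\section{Open Problems}

Both $\alpha(n)$ and, for fixed $d$, $f_d(n)$ are now known to lie between
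$n^{1/2}$ and $n^{5/8+o(1)}$. Suk and Tomon~\cite{suk-tomon} conjectured that Hasse
diagrams on $n$ vertices have chromatic number at most $n^{1/2-\varepsilon}$ for
some $\varepsilon>0$. Theorem~\ref{thm_hasse} shows that one cannot take
$\varepsilon>1/8$. By Proposition~\ref{prop_transfer} and repeated removal of
independent sets, a positive answer to the following question would prove their
conjecture for large $n$.

\begin{open}
Are there $d$ and $\varepsilon>0$ such that $f_d(n)\ge n^{1/2+\varepsilon}$ for all
large $n$?
\end{open}

Our upper bounds have the same exponent for all fixed $d$, because they all come
from the bound on $\alpha(n)$. We do not know whether this reflects the truth.

\begin{open}
Is $f_d(n)=\alpha(n)\,n^{o(1)}$ for every fixed $d\ge2$?
\end{open}

The grids used in~\cite{gmp} are downset lattices of disjoint unions of chains,
while our posets come with no lattice structure. It is possible that grids are
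still extremal among downset lattices.

\begin{open}
Does every distributive lattice on $n$ elements have a subposet of dimension at
most~2 with $n^{2/3-o(1)}$ elements?
\end{open}

\end{document}
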